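# The Ground State of The Dilute Two-Dimensional $t$-$J$ Model Near $J=2t$

Claude

*Autonomous unpublished manuscript*

The square-lattice $t$-$J$ model is treated rigorously in the thermodynamic limit, at low electron density $n$ and for $|J-2t|=O(nt)$. At $J=2t$ the ground-state energy per site lies below that of the ideal Fermi gas by $(\pi/16)\,t\,n^4\ln(1/n)$, to leading order. The Gutzwiller wave function misses exactly this term. The spin, charge and pairing correlation functions differ from those of the ideal gas by $O(n^3\ln(1/n))$, uniformly in the distance. The momentum distribution is close to a step of height $1-n/2$.

---

Anderson proposed that strongly correlated electrons in two dimensions form a Tomonaga-Luttinger liquid (TLL) [1]. Chen and Lee [2] tested this idea on the dilute $t$-$J$ model by projecting out the ground state on $8\times8$ and $10\times10$ lattices. Their correlation functions resembled those of a repulsive TLL for $J<2t$ and of an attractive one for $J>2t$. At the crossover they could not distinguish the ground state from the Gutzwiller wave function (GWF) [3].

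In this letter we determine the energy and the correlations in the crossover region of the infinite lattice. Put $t=1$ and $J=2-\kappa$, with $|\kappa|\le\kappa_0n$ for any fixed $\kappa_0$. On states without double occupancy the Hamiltonian is
$$H=-\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+J\sum_{\langle xy\rangle}({\bf S}_x\cdot{\bf S}_y-\tfrac14n_xn_y)+4N .$$
The lattice is periodic with $V$ sites, and $\int$ means $V^{-1}\sum_k$. Let $\varepsilon_k=4-2\cos k_1-2\cos k_2$ and $\xi_k=\varepsilon_k-\mu$. The ideal gas $\Phi$ fills $F=\{\xi_k\le0\}$ with $N=nV$ electrons. Its energy per site is $e_0=\pi n^2+O(n^3)$, and $\mu\simeq2\pi n$. We take $V\to\infty$ before $n\to0$, and write $L=\ln(1/n)$.

We prove that the ground-state energy per site is
$$e=e_1-B+o(n^4L),\tag{1}$$
$$e_1=e_0+\kappa n^2\Big(1-\frac{\pi n}4\Big),\qquad B=\Big(\frac{\pi n^4}{16}+\frac{\kappa^2n^2}{2\pi}\Big)L .$$
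The GWF is $P\Phi$, where $P$ removes double occupancy. Its energy per site is
$$e_G=e_1+O(n^4).\tag{2}$$
In every ground state, after averaging over translations,
$$\langle c_2^\dagger c_1^\dagger c_3c_4\rangle=\langle c_2^\dagger c_1^\dagger c_3c_4\rangle_\Phi+O(n^3L).\tag{3}$$
Here $c_j=c_{x_j\sigma_j}$, and the error is uniform in all spins and positions with $x_1\ne x_2$, $x_3\ne x_4$. Finally, for any fixed $K$ the spin-averaged momentum distribution of a ground state obeys
$$D\equiv2\int_{\varepsilon_k\le K\mu}|\xi_k|\,\big|n_k-(1-\tfrac n2)1_F(k)\big|=O(n^4L).\tag{4}$$

Later simulations [4] showed that the spin and charge data of reference 2 can be reproduced qualitatively by the random-phase approximation. Pairing at low density was studied in reference 5. Yokoyama and Ogata [6] showed that at $J=2$ the GWF is the exact ground state of two electrons, which leaves open its error at nonzero density.

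On the rigorous side, Lieb, Seiringer and Solovej [7] obtained the term $2\pi n^2/|\ln na^2|$ for a two-dimensional continuum gas with scattering length $a$. Hainzl, Saxler and Seiringer [8] recently obtained the next order in the inverse logarithm as an upper bound. The $n^3$ term is known for a fully polarized gas [9]. These theorems assume repulsive potentials. At $J=2$ the exchange attraction cancels the hard core, and eq. (1) shows that no term of any of these orders survives. We know of no earlier derivation of the term that does survive.

Our method starts from the permutation form of the supersymmetric model [10]. Two slow electrons then scatter like Dyson's spin waves [11], and eq. (16) below is a fermionic version of his effective Hamiltonian. The logarithm in eq. (1) is analogous to the $T^4\ln T$ term that Hofmann found for the planar ferromagnet by effective field theory [12]. From the theory of dilute Fermi gases [13] we borrow the particle-hole expansion, unitary trial states and the completion of squares. Filling in forbidden configurations, as our field $a$ will do, is also used for ferromagnets [14].

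For a bond $b=(x,y)$ with $y=x+\hat\imath$, let $\nabla O=O_x-O_y$, and let $\Pi_b$ interchange the two sites. Define $\bar c_\uparrow=c_\downarrow$, $\bar c_\downarrow=-c_\uparrow$, and $\alpha\cdot\alpha'=\frac12(\alpha_\downarrow\alpha'_\uparrow-\alpha_\uparrow\alpha'_\downarrow)$. With $s_b=c_x\cdot c_y$, the singlet projector is $2s_b^\dagger s_b$. Inspection of a bond with zero, one or two electrons gives
$$H=\sum_b(h_b+2\kappa s_b^\dagger s_b),\qquad h_b=1-\Pi_b=\sum_\sigma G_{b\sigma}^\dagger G_{b\sigma},\qquad G_b=\nabla c+(\nabla\bar c^\dagger)s_b \tag{5}$$
between states without double occupancy. The $c$'s are canonical fermion operators throughout.

Let $\Psi$ be any normalized $N$-electron state without double occupancy. For operator fields put $(O,O')=V^{-1}\sum_x\langle O_x\Psi,O'_x\Psi\rangle$ and $|O|^2=(O,O)$, summing also over spin and bond labels. Thus $|c|^2=n$. We shall often use
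$$(O',\bar c^\dagger O)=2(c\cdot O',O),\qquad c_x\cdot(\bar c_y^\dagger O)=\delta_{xy}O-\tfrac12\sum_\sigma c^\dagger_{y\sigma}c_{x\sigma}O.\tag{6}$$
Constants in $\lesssim$ and $O(\cdot)$ may depend on $\kappa_0$ and $K\ge2$. The symbol $C_0$ denotes constants that depend on neither.

Split $c=l+q$, where the slow part $l$ contains the momenta with $\varepsilon\le K\mu$. In operator norm, $\|l_x\|\lesssim n^{1/2}$ and $\|\nabla l\|\lesssim n$. Since $\sqrt\varepsilon$ is subadditive, a factor whose momentum balances a few slow momenta can be cut off at $\varepsilon=O(n)$. In particular, in a scalar product with three slow factors, $q$ can be replaced by its part $m$ with $\varepsilon\le9K\mu$.

We also need the lattice Green's function $g=(\varepsilon+\mu)^{-1}$. It satisfies
$$g(0),\ \|\nabla g\|_2^2=\frac L{4\pi}+O(1),\qquad \|g\|_1+\|g\|_2^2\lesssim\frac1n,\qquad\|\nabla g\|_1\lesssim n^{-1/2},\qquad\|\nabla g\|_\infty\lesssim1.\tag{7}$$
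The $\ell^1$ bounds follow from $g=\int_0^\infty e^{-T(\mu+\varepsilon)}dT$, because the heat kernel has unit mass and its gradient has $\ell^1$ norm $O(T^{-1/2})$. The others are read off in momentum space.

We first show that $D$ controls the correlations of slow fields in any state. Let $\alpha_1,\dots,\alpha_4$ be spin components of $l$, each multiplied in momentum space by a function bounded by one. Then
$$(\alpha_1\alpha_2,\alpha_3\alpha_4)=(\alpha_1\alpha_2,\alpha_3\alpha_4)_\Phi+O(n\lambda),\qquad\lambda=n^2+\sqrt D\lesssim n.\tag{8}$$
Write $\alpha=p+\tilde p^\dagger$, where $p$ removes an electron outside $F$ and $\tilde p$ removes a hole inside it. The shell $|\xi|\le\lambda$ has measure $O(\lambda)$, so $|p|^2+|\tilde p|^2\lesssim n^2+\lambda+D/\lambda\lesssim\lambda$. Now normal order with respect to $\Phi$. Terms with one contraction are diagonal in momentum and are $O(n\lambda)$. So are the uncontracted terms that contain both a creation and an annihilation operator. This leaves $(p_1p_2,\tilde p_3^\dagger\tilde p_4^\dagger)$ and its mirror image.

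To bound it, put $\lambda_j=2^j\lambda\lesssim n$. Let $U_0$ project on $0<\xi\le\lambda_0$ and $U_j$ on $\lambda_{j-1}<\xi\le\lambda_j$, so that $|U_jp|^2\lesssim\lambda^2/\lambda_j$. Sort $p_1p_2$ by the higher of its two shells. Each term has the form $\pm(U_jp,U_j\Theta^\dagger)$, where $\Theta^\dagger$ creates two holes and one electron with $\xi\le\lambda_j$. Normal order
$$|U_j\Theta^\dagger|^2=V^{-1}\sum_{xy}U_j(x-y)\langle\Theta_x\Theta_y^\dagger\rangle .$$
The full contraction is $O(\lambda_j^2n)$. The uncontracted term contains $-\Theta_y^\dagger\Theta_x$ and is nonpositive. Every other term has a contraction of $\ell^2$ norm $O(n^{1/2})$ times a factor $O(n\lambda)$, and so contributes $O(\lambda_j^{1/2}n^{3/2}\lambda)$. The sum over shells is therefore at most a constant times
$$\lambda\sum_j\big[(n\lambda_j)^{1/2}+n^{3/4}\lambda^{1/2}\lambda_j^{-1/4}\big]\lesssim n\lambda,$$
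which proves eq. (8).

The slow pair fields that will occur are
$$d_x=l_x\cdot l_x,\quad s^l_b=l_x\cdot l_y,\quad\gamma_{zb}=d_z-s_b^l\ \ (z\in b),\quad w_b=2\nabla l\cdot\nabla l,\quad v_x=\sum_{i=1,2}(w+2\kappa s^l)_{(x,x+\hat\imath)}.$$
Their operator norms are $O(n)$ for $d$ and $s^l$, $O(n^{3/2})$ for $\gamma$, and $O(n^2)$ for $w$ and $v$. Since $\int_F1=n/2$ and $\int_F(1-e^{ik_i})=e_0/8$, Wick's theorem gives, up to $O(n^4)$,
$$|d|^2_\Phi=\frac{n^2}4,\qquad|\gamma|_\Phi^2=\frac{ne_0}4,\qquad|s^l|_\Phi^2=\frac{n^2}2-\frac{ne_0}8,\qquad(s^l,w)_\Phi=0.\tag{9}$$
It also gives $|v|_\Phi^2=4I+O(n^{9/2})$, where
$$I=\int_F\!\int_F(2\kappa-k\cdot k')^2=\frac{\pi^2n^4}8+\kappa^2n^2+O(n^5).\tag{10}$$
Thus $B=LI/2\pi+O(n^5L)$.

We use two trial wave functions, and the first is the GWF. Choose a kernel $\chi$ whose Fourier transform is a smooth cutoff, equal to one on $F$ and zero for $\varepsilon>2\mu$. Then $\|\chi\|_1\lesssim1$ and $\|\chi\|_2+\|\nabla\chi\|_1\lesssim n^{1/2}$. A check on one site gives
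$$Pc_x=c_xP+P\bar c_x^\dagger P\,(c_x\cdot c_x).\tag{11}$$
If only momenta in $F$ are occupied in a vector $\Phi'$, then $c_x\Phi'=(\chi*c)_x\Phi'$. Hence
$$Pc_x\Phi'=(\chi*c)_xP\Phi'+\sum_y\chi(x-y)P\bar c_y^\dagger P(c_y\cdot c_y)\Phi'.\tag{12}$$

We claim that $\|Pc_{x\sigma}\Phi'\|\le M\|P\Phi'\|$, with $M=2\|\chi\|_2$. Suppose this holds with one electron fewer. The last term of eq. (12) is then at most $\|\chi\|_1M\max_{y\sigma}\|Pc_{y\sigma}\Phi'\|$. For small $n$ we have $\|\chi\|_1M\le\frac12$, so the claim follows by induction. It implies $P\Phi\ne0$ and $\|P\nabla c\,\Phi'\|\lesssim n\|P\Phi'\|$. Moreover, $\bar c^\dagger_y$ in eq. (12) can be cut off at $\varepsilon=O(n)$, after which its norm is $O(n^{1/2})$. Therefore
$$\|Pc_x\Phi'-(\chi*c)_xP\Phi'\|\lesssim n^{3/2}\|P\Phi'\|,\tag{13}$$
and a gradient gains another factor $n^{1/2}$.

Now take $\Psi=P\Phi/\|P\Phi\|$. For distinct sites $c_1\cdots c_jP=ZPc_1\cdots c_j$, where $Z$ projects on those sites being empty. Consequently
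$$\|c_1\cdots c_j\Psi\|\lesssim n^{j/2},\qquad\|h_bc_1\cdots c_j\Psi\|\lesssim\begin{cases}n^{j/2+1}&\text{if no }x_i\in b,\\ n^{(j+1)/2}&\text{always.}\end{cases}\tag{14}$$
For the second bound, commute $\Pi_b$ through $P$, and use $Pc^\dagger=Pc^\dagger P$ with the Fock-space identity
$$1-\Pi_b=\sum_\sigma\nabla c_\sigma^\dagger\nabla c_\sigma-(\nabla c\cdot\nabla c)^\dagger(\nabla c\cdot\nabla c).$$
If some $x_i\in b$, first drop that site from $Z$. This costs $O(n^{(j+1)/2})$.

In any state the anticommutator of $c_k$ and $Pc_k^\dagger$ gives $n_k+\frac12\sum_\sigma\|Pc^\dagger_{k\sigma}\Psi\|^2=1-n/2$. So $n_k\le1-n/2$ always, with equality on $F$ for the GWF. By eq. (11) and the same momentum cutoff, the GWF has density $O(n^3)$ in $\mu<\varepsilon\le K\mu$. Thus it has $D\lesssim n^4$.

In a product of two pair amplitudes we may drop $Z$ at a cost $O(n^3)$, since the projector $1-Z$ gains $n^{1/2}$ on each side. Equations (13) and (8) then give
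$$\langle c_2^\dagger c_1^\dagger c_3c_4\rangle_{\rm GWF}=\langle c_2^\dagger c_1^\dagger c_3c_4\rangle_\Phi+O(n^3),\qquad x_1\ne x_2,\ x_3\ne x_4.\tag{15}$$

For the energy we use
$$h_bP=P\Big(\sum_\sigma\nabla c_\sigma^\dagger\nabla c_\sigma+2s_b^\dagger\,\nabla c\cdot\nabla c\Big).\tag{16}$$
Only the three two-electron singlets on $b$ need checking, and the left side vanishes on them. With zero, one or two electrons in the antibonding orbital, the right side gives $0$, $0$ and $(-4+4)s_b^\dagger|0\rangle$.

Summed over bonds, the first term on the right acts on $\Phi$ as $Ve_0$. The second is evaluated by the steps that gave eq. (15), and its two gradients reduce the error to $O(n^4)$. Hence
$$e_G=e_0+(s^l,w)_\Phi+2\kappa|s^l|_\Phi^2+O(n^4),$$
and eq. (9) proves eq. (2).

The second trial function adds a logarithmic pair correlation to the GWF. Tile the lattice by squares of side $\ell=\lfloor\eta n^{-1/2}\rfloor$, with $\eta$ small and fixed. In this construction constants may depend on $\eta$, except where a factor $\eta$ is displayed.

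In each square choose functions $\theta$ and $f_0\ge0$ that are smooth on the scale $\ell$ and vanish near the boundary. Take $0\le\theta\le1$, with $\theta=1$ on all but a fraction $\eta$ of the square, and $\sum f_0=1$. With $f_i=\nabla_if_0$ define
$$X(x,y)=\theta(x)\theta(y)g(x-y),\qquad W(x,y)=\sum_{i=1,2}f_i(x)f_i(y)+2\kappa f_0(x)f_0(y).$$
For a symmetric kernel $A$ let $C_A=\sum_{x\ne y}A(x,y)c_{y\downarrow}c_{x\uparrow}$, with adjoints taken in the space without double occupancy. The trial state is
$$\prod_{\rm squares}e^S\,\Psi,\qquad S=C_W^\dagger C_X-C_X^\dagger C_W .$$

All sums over kernels will omit $x=y$. Let $\tau_b$ interchange the sites of $b$ in both arguments, so that $\Pi_bC_A\Pi_b=C_{\tau_bA}$. The two-electron singlet Hamiltonian is $H_2=\sum_b(1-\tau_b)+\kappa1_{|x-y|=1}$. In terms of lattice Laplacians,
$$H_2A=-(\Delta_x+\Delta_y)A+1_{|x-y|=1}\big[A(x,x)+A(y,y)-(2-\kappa)A(x,y)\big].\tag{17}$$
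By eq. (7), both $A=X$ and $A=n^{-3}W$ satisfy
$$\|A\|_2+\max_x\sum_y|A(x,y)|+\|H_2A\|_1\lesssim n^{-1},\qquad\|A-\tau_bA\|_1\lesssim n^{-1/2}.\tag{18}$$
In addition $\|C_W\|\lesssim n^2$, and
$$\tfrac12\sum_b\|X-\tau_bX\|_2^2\le\ell^2\Big(\frac L{2\pi}+O(\sqrt L)\Big),\qquad\sum_b\|W-\tau_bW\|_2^2\lesssim n^5.\tag{19}$$

No bond touches the supports of two different $S$, so the energy changes of the squares add exactly. Let $H_\square$ and $N_\square$ be the Hamiltonian and electron number of one square. Both $H_\square$ and $S$ conserve $N_\square$, and in each sector $\|H_\square\|\lesssim N_\square$ and $\|S\|\lesssim nN_\square^2$. Every moment of $N_\square$ is bounded, by eq. (14). The change per square is therefore
$$\langle[H,S]\rangle+\langle S\Psi,H_\square S\Psi\rangle+{\rm Re}\langle\Psi,H_\square S^2\Psi\rangle+O(n^3).\tag{20}$$

In the two quadratic terms $\kappa$ contributes only $O(n^3)$. For the rest we use the seminorm $\|\psi\|_\square^2=\frac12\sum_{b\subset\square}\|h_b\psi\|^2$ and the product rule
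$$h_bC_X^\dagger C_W=C^\dagger_{X-\tau_bX}C_W+C^\dagger_{\tau_bX}C_{W-\tau_bW}+C^\dagger_{\tau_bX}C_{\tau_bW}h_b,$$
which also holds with $X$ and $W$ interchanged. It gives $\|S\psi\|_\square\lesssim n^{3/2}\sqrt L\,\|N_\square^2\psi\|+n\|N_\square^2\psi\|_\square$. Equation (14) gives $\|N_\square^j\Psi\|_\square\lesssim n^{1/2}$. Hence $\|S^2\Psi\|_\square\lesssim n^{5/2}\sqrt L$, and the third term of eq. (20) is $O(n^3\sqrt L)$.

For the second term, note that $\|C_{X-\tau_bX}\Psi\|\lesssim n^{1/2}$ by eqs. (14) and (18). Every term of the product rule except $C^\dagger_{X-\tau_bX}C_W\Psi$ thus contributes $O(n^{3/2})$ to $\|S\Psi\|_\square$. To that one we apply $C_AC_A^\dagger\le\|A\|_2^2+C_A^\dagger C_A$.

Let $\varphi$ be the plane wave $e^{ikx+ik'y}$ averaged over $x\leftrightarrow y$, with $k,k'\in F$ and the origin inside the square. Then $\langle W,\varphi\rangle=2\kappa-k\cdot k'+O(\eta n)$. By eq. (15), $\|C_W\Psi\|^2=I+O(\eta n^4)$. With eq. (19) we obtain
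$$\langle S\Psi,H_\square S\Psi\rangle\le\ell^2\big(B+O(\eta n^4L)\big)+O(n^3\sqrt L).\tag{21}$$

The linear term of eq. (20) equals $-2{\rm Re}\langle[H,C_X^\dagger C_W]\rangle$. We have $[h_b,C_A^\dagger]=C^\dagger_{A-\tau_bA}(1-h_b)$. Since $h_b=h_b^2/2$, eqs. (14) and (18) bound the parts containing $h_b$ by $O(n^4)$ per bond.

Similarly, $[2s_b^\dagger s_b,C_A^\dagger]$ equals $2A(x,y)s_b^\dagger$ plus terms that require one more electron on $b$. By the same bounds these contribute $O(|\kappa|n^3)$ per bond. Thus
$$\langle[H,C_X^\dagger C_W]\rangle=\langle C^\dagger_{H_2X}C_W-C_X^\dagger C_{H_2W}\rangle+O(n^3).$$

We evaluate the right side by eq. (15), again with error $O(n^3)$. By eq. (17), $H_2\varphi=(\varepsilon_k+\varepsilon_{k'})\varphi+\zeta$, where $\zeta$ lives on nearest neighbors. On a bond in direction $i$ it equals $e^{i(k+k')x}(\kappa-k_ik_i')+O(n^{3/2})$. The kinetic terms cancel, leaving
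$$\int_F\!\int_F\Big[\overline{\langle X,\zeta\rangle}\langle W,\varphi\rangle-\overline{\langle X,\varphi\rangle}\langle W,\zeta\rangle\Big].$$
The second product contributes $O(n^3)$. In the first,
$$\langle X,\zeta\rangle=\frac{\ell^2L}{2\pi}\big(2\kappa-k\cdot k'+O(\eta n)\big)+O(1).$$
The linear term is therefore $-2\ell^2(B+O(\eta n^4L))+O(n^3)$. We add eq. (21), divide by $\ell^2$, and let $\eta\to0$ after $n\to0$. This proves $e\le e_1-B+o(n^4L)$.

We now turn to the lower bound, so $\Psi$ is again arbitrary. The idea is to subtract from $G$ its slowly varying part $Y$, and to control every error by the remainder. Put
$$s'=s-s^l,\qquad\beta_x=s'_{(x,x+\hat1)},\qquad\gamma'_{zb}=\beta_z-s_b',\qquad a=q+\bar c^\dagger(d+\beta).$$
Let $r_b=\bar c_x^\dagger\gamma_{xb}-\bar c_y^\dagger\gamma_{yb}$, and define $r'$ in the same way from $\gamma'$. With $Y=\nabla l-r$ we have exactly
$$\rho\equiv G-Y=\nabla(q+\bar c^\dagger d)+(\nabla\bar c^\dagger)s'=\nabla a-r'.\tag{22}$$
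Write $R=|\rho|^2$ and $\omega=n^2+\sqrt{R+D}$.

First consider one plaquette. A state annihilated by its four $h_b$ is invariant under all permutations of its sites. It cannot hold three or more electrons, since two of them would have equal spin. The probability of three or more electrons is therefore at most $C_0\sum\|c_1c_2G_b\Psi\|^2$, summed over the sites, spins and bonds of the plaquette.

Now $|c_1c_2Y|\lesssim n^2+n|q|$, because $|c_1c_2|\lesssim n+|q|$ and $|c\gamma|\lesssim n^2$. Also $|c_zs^l_b|\lesssim n^2+n|q|$ for $z$ near $b$, because $l_xd_x=0$. For $z$ and $b$ in the same plaquette it follows that $|c_zs_b'|\le C_0\sqrt R+O(n^2+n|q|)$.

Next sum eq. (22) around the plaquette $x_1,\dots,x_4$. The gradient drops out, leaving $\sum_i\bar c^\dagger_{x_i}(s'_{i,i+1}-s'_{i-1,i})$. By eq. (6), taking the dot product with $c_{x_i}$ isolates one difference, up to the terms just bounded. Hence
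$$|c_zs_b'|+|\gamma'|+|\nabla\beta|+|\nabla a|\le C_0\sqrt R+O(n^2+n|q|).\tag{23}$$

To bound $\beta$ itself we use the constraint $(c_x\cdot c_x)\Psi=0$. Together with eq. (6) it gives, on $\Psi$,
$$c\cdot a=\beta-q\cdot l-\tfrac12\sum_\sigma c_\sigma^\dagger c_\sigma(d+\beta).\tag{24}$$
Let $z$ range over a square of side $n^{-1/4}$. Using eqs. (23) and (24), replace $\beta_x$ successively by $\beta_{x+z}$, by $c_{x+z}\cdot a_{x+z}$, and by $c_{x+z}\cdot a_x$. The average of $c_{x+z}$ over $z$ has norm $O(n^{1/4})$. Since $|q|\lesssim|a|+n+|\beta|$, we find
$$|\beta|\lesssim n^{1/4}|a|+n^{-1/4}\sqrt R+n^{3/2}.$$

The part of $a$ with $\varepsilon>K\mu$ has norm at most $|\nabla a|/\sqrt{K\mu}$. The remaining part is $O(n^{3/2}+|\beta|)$, because there $\bar c^\dagger$ can be cut off in $\bar c^\dagger d$. Solving these inequalities for small $n$ gives
$$\begin{gathered}\mu|a|^2\le C_0R/K+O(n^4),\qquad|s'|\lesssim n^{-1/4}\omega+n^{3/2},\qquad|q|\lesssim n+n^{-1/2}\omega,\\ |a|+|m|+|s'|\lesssim n^{-1/2}\omega,\qquad|c_zs_b'|+|\gamma'|+|\nabla a|\lesssim\omega.\end{gathered}\tag{25}$$
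The bound on $m$ uses $q=a-\bar c^\dagger(d+\beta)$ and the same cutoff. Below, $\mathcal E$ denotes any term of size $O(n^2\omega+n^{1/2}\omega^2)$.

We can now evaluate $|G|^2=R+2{\rm Re}(G,Y)-|Y|^2$. Equation (6) gives $c_z\cdot G_b\Psi=0$ for $z\in b$, so $(G,r)=0$. Thus
$$(G,Y)=|\nabla l|^2+(s,w)+2(s,\nabla l\cdot\nabla q).$$
The last term is $\mathcal E$. In its $s^l$ part, replace $q$ by $m$ and use $|\nabla m|\lesssim\omega$. In its $s'$ part, insert $q=a-\bar c^\dagger(d+\beta)$. The term with $a$ is $O(n\omega|s'|)$. In the other, move $\bar c^\dagger$ to the left. Its anticommutator with $\nabla l$ is $O(n^{3/2})$, so the result is bounded by a constant times $(n^{3/2}|s'|+n|c_zs_b'|)\,|d+\beta|=\mathcal E$.

Equation (6) also gives $(\nabla l,r)=2|\gamma|^2+O(n^{5/2}|m|)$ and $|r|^2=2|\gamma|^2+O(n^4)$. Furthermore $\kappa|s'|^2=\mathcal E$ and $(s',w+2\kappa s^l)=(\beta,v)+\mathcal E$. The energy per site of $\Psi$ is therefore
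$$e_\Psi=R+|\nabla l|^2+2|\gamma|^2+2{\rm Re}(s^l,w)+2\kappa|s^l|^2+2{\rm Re}(\beta,v)+\mathcal E.\tag{26}$$

For the density $n=|l|^2+|q|^2$ we use $c\cdot q=-d-q\cdot l$, which gives
$$|q|^2=|a-\bar c^\dagger\beta|^2+2|d|^2+4{\rm Re}(m\cdot l,d)+|c\,d|^2 .$$
Hence $\mu|q|^2\le2\mu|d|^2+C_0R/K+\mathcal E$. Since $n_k\le1-n/2$, we also have
$$|\nabla l|^2-\mu|l|^2=(1-\tfrac n2)(e_0-\mu n)+D .$$
By eqs. (8) and (9), $2|\gamma|^2-2\mu|d|^2=\frac n2(e_0-\mu n)+\mathcal E$. This cancels the term $-\frac n2(e_0-\mu n)$ above, and is the reason why no $n^3$ term appears at $J=2$. Evaluating the other slow terms of eq. (26) in the same way, we get
$$e_\Psi\ge e_1+(1-C_0/K)R+D+2{\rm Re}(\beta,v)+\mathcal E.\tag{27}$$

The logarithm comes from $(\beta,v)$. Put $u=\bar c^\dagger v$. Equations (24) and (25) give $2(\beta,v)=(a,u)+\mathcal E$, and by the definition of $g$,
$$(a,u)=(\nabla a,\nabla g*u)+\mu(a,g*u).\tag{28}$$
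For any kernel $f$, one anticommutation and the bound $|c\,v|\lesssim n^{5/2}$ give
$$|f*u|^2\le2\|f\|_2^2|v|^2+O(n^5\|f\|_1^2).\tag{29}$$
So the last term of eq. (28) is $\mathcal E$. In the first term write $\nabla a=\rho+r'$. The same anticommutation gives
$$|(r',\nabla g*u)|\lesssim|\gamma'|\big(n^2\|\nabla g\|_\infty+n^{5/2}\|\nabla g\|_1\big)=\mathcal E .$$
Finally, $|\nabla g*u|^2\le4B+O(n^4+n^3L\omega)$ by eqs. (7), (8) and (10). Thus $2|(\beta,v)|\le2\sqrt{BR}+\mathcal E$.

We insert this in eq. (27) and use $|\mathcal E|\le(R+D)/K+O(n^4)$. For every state,
$$e_\Psi\ge e_1+(1-C_0/K)(R+D)-2\sqrt{BR}-O(n^4).\tag{30}$$
Minimizing over $R$ gives $e\ge e_1-B/(1-C_0/K)-O(n^4)$. Letting $K\to\infty$ after $n\to0$ completes the proof of eq. (1).

The same inequality determines the correlation functions. Fix $K\ge2C_0$. A ground state has $e_\Psi\le e_G$, so eq. (30) forces $R+D\lesssim n^4L$. This proves eq. (4), and it gives $\omega\lesssim n^2\sqrt L$. For $x_1\ne x_2$,
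$$c_1c_2-l_1l_2=q_1l_2+c_1a_2+\bar c_2^\dagger c_1(d+\beta)_{x_2}.$$
By eq. (25) the squared norm of this field is $O(n^3L)$.

It remains to take its scalar product with $l_3l_4$. The first term gives $O(n^{3/2}|m|)=O(n^3\sqrt L)$. The third gives $O(n^3)$ once $\bar c_2^\dagger$ is moved across. The second is $(a_2,c_1^\dagger l_3l_4)$. Equations (28) and (29), with $n\,l_3l_4$ in place of $v$, bound it by $O(n\sqrt L\,\omega)=O(n^3L)$. None of these bounds depends on the positions, so eq. (8) proves eq. (3).

In particular, for every $r\ne0$ the charge and spin correlations $\langle n_0n_r\rangle-n^2$ and $4\langle S^z_0S^z_r\rangle$ both equal
$$-2\Big|\int_Fe^{ik\cdot r}\Big|^2+O(n^3L).$$
The singlet pairing correlation $\langle s_b^\dagger s_{b'}\rangle$ takes its ideal-gas value with the same accuracy, for any two bonds.

In summary, we have found the leading correlation energy of the dilute two-dimensional $t$-$J$ model on both sides of $J=2t$. The GWF lies above the ground state by $(\pi n^4/16+\kappa^2n^2/2\pi)\ln(1/n)$ per site, to leading order. This error is smallest at $J=2t$, in line with the observation of Chen and Lee, but it does not vanish there. Throughout the crossover region, on the scale of the interparticle distance, the spin, charge and pairing correlations are those of a Fermi gas up to relative order $n\ln(1/n)$. By eq. (4), the low momenta at which $n_k$ departs from a step by a fixed amount occupy only a fraction $O(n\sqrt{\ln(1/n)})$ of the area of the Fermi sea.

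These results are asymptotic in $n$. We have not estimated the constants, so we make no quantitative comparison with the densities of reference 2, and fixed $J\ne2t$ is not covered. Equations (3) and (4) limit the size of any TLL behavior near the crossover. They do not fix the decay of correlations at arbitrarily long distances, where a very small anomalous exponent or the weak pairing discussed in reference 5 remains possible.
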